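\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}[1]{\underline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}
\newcommand{\ev}[1]{\lceil #1\rceil_2}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

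\title{The slices of $S^V\wedge H\mf{\Z}$ for finite cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for every slice of $S^V\wedge H\mf{\Z}$, where $G$ is any finite cyclic group and $V$ is any virtual representation. We also determine exactly which stages of the slice tower are again representation suspensions of $H\mf{\Z}$. For cyclic groups of odd order, we show that every slice of every $G$-spectrum is a representation suspension of an Eilenberg--MacLane spectrum, and we identify its Mackey functor.
\end{abstract}

\maketitle

\section{Introduction}

Hill, Hopkins, and Ravenel \cite{HHR}, extending a construction of Dugger \cite{Dugger}, attach to every genuine $G$-spectrum a tower in which regular representation spheres play the part that ordinary spheres play in the Postnikov tower. We use the regular version of this tower, due to Ullman \cite{Ullman}.

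\begin{definition}
Let $\tau_n$ be the smallest class of $G$-spectra that is closed under colimits and extensions and contains $G_+\wedge_K S^{m\rho_K}$ whenever $m|K|\geq n$. Here $\rho_K$ is the regular representation of the subgroup $K$.
\end{definition}

\begin{definition}
The \emph{section} $P^nX$ is the nullification of $X$ with respect to $\tau_{n+1}$. The \emph{cover} $P_nX$ is the fiber of $X\to P^{n-1}X$. The \emph{$n$-slice} $P^n_nX$ is the cofiber of $P_{n+1}X\to P_nX$.
\end{definition}

The $m$th section of $X$ in the original filtration is $\Sigma^{-1}P^{m+1}\Sigma X$ \cite{Ullman}, so results about all suspensions of a spectrum pass freely between the two conventions.

Suspension does not preserve slice towers, and the towers of the spectra $S^V\wedge H\mf{\Z}$ have been found one family at a time. For $G=C_{p^k}$ with $p$ odd, Yarnall \cite{Yarnall} treated the case in which $V$ is a nonnegative integer, and showed that the sections are again of the form $S^{V'}\wedge H\mf{\Z}$. For the same groups, Hill, Hopkins, and Ravenel \cite{HHRRO} treated the positive multiples of a faithful character, where it is the covers that have this form. Integer suspensions for $C_4$ and $Q_8$ appear in \cite{GS}. Among cyclic groups, the towers for arbitrary $V$ were known for $C_p$, by Hill and Yarnall \cite{HY} and Angeltveit \cite{Angeltveit}, and for $C_{pq}$ with $p,q$ distinct odd primes, by Ghosh \cite{Ghosh}. For general $G$, Wilson \cite{Wilson} described the category of $n$-slices algebraically, and Ghosh and Kumar \cite{GK} recently located the lowest and highest slices of $S^V\wedge H\mf{M}$. We settle the problem for all cyclic groups and all $V$.

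\begin{maintheorem}
Let $G$ be a finite cyclic group, $V\in RO(G)$, $n\in\Z$, and $X=S^V\wedge H\mf{\Z}$.
\begin{itemize}
\item The slice $P^n_nX$ is a representation suspension of the fiber of a map $H\mf{M}\to H\mf{N}$. The representation, the two Mackey functors, and the map are given by closed formulas in the numbers $n/|K|-\dim V^K$.
\item If $|G|$ or $n$ is odd, then $P^n_nX$ is a representation suspension of a single explicit Eilenberg--MacLane spectrum.
\item For $n\geq\dim V$ the section $P^nX$, and for $n\leq \dim V$ the cover $P_nX$, has the form $S^{V'}\wedge H\mf{\Z}$ if and only if an explicit numerical condition holds. In that case $V'$ is explicit.
\end{itemize}
\end{maintheorem}

The condition in the last item holds for the towers of \cite{Yarnall} and \cite{HHRRO}, but it can fail already for $C_9$. The first assertion of the second item is not special to $H\mf{\Z}$. Theorem \ref{thm:all} gives a formula of that shape for an arbitrary $G$-spectrum, extending \cite[Theorem C]{HY} from $C_p$ to all cyclic groups of odd order.

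We draw on two earlier ideas. The first is to measure slice connectivity on geometric fixed points \cite{HY} and to allow arbitrary connectivity functions, as in \cite{Wilson}. The second is to recover $H\mf{\Z}$ from a zigzag of homotopy fixed point and Tate spectra. This is how the $RO(G)$-graded homotopy of $H\mf{\Z}$ was computed by Ayala, Mazel-Gee, and Rozenblyum \cite{AMGR} for odd cyclic $p$-groups and by Zhang \cite{Zhang} for all cyclic groups. Proposition \ref{prop:complex} is a version of their calculation, which we prove in the form we need. Our contribution is the observation that each step of the slice tower can be read off inside one such two-term complex, together with the resulting formulas.

Section 2 defines the Mackey functors that occur. Section 3 states the theorems from which the tower is assembled. Section 4 gives the precise Main Theorem, its consequences, and examples. Section 5 proves the statements of Section 3.

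\section{Background: Mackey Functors}

Throughout, $G$ is cyclic of order $N$, and $C_d$ is its subgroup of order $d$. A subgroup is \emph{primary} if its order is a prime power or $1$. Let $\cQ$ be the set of prime powers $q>1$ dividing $N$. When a prime power $q$ is under discussion, $p$ denotes its prime. We write $\mf{M}(K)$ for $\mf{M}(G/K)$, and $f(d)$ for $f(C_d)$ when $f$ is a function on subgroups. The least even integer $\geq y$ is denoted $\ev{y}$.

\begin{definition}
For a prime power $q=p^i>1$, let $\mf{B}(q)$ be the quotient of the constant Mackey functor $\mf{\Z}$ with
\[\mf{B}(q)(K)=\Z/p^{\max(0,\ \nu_p|K|-i+1)}.\]
Restrictions are reductions, and transfers are multiplication by the index. Note that $\mf{B}(q)=0$ if $q\nmid N$.
\end{definition}

For $G=C_{p^k}$ this is the Mackey functor $\mf{B}_{k-i+1,\,i-1}$ of \cite{HHRRO,Yarnall}.

\begin{definition}
Let $\cS$ be a set of subgroups and $\mf{M}$ a Mackey functor. Let $F^{\cS}\mf{M}$ be the largest subfunctor of $\mf{M}$ whose value at each $K\in\cS$ is spanned by the transfers of its values at proper subgroups of $K$.
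\end{definition}

Thus $F^{\emptyset}\mf{M}=\mf{M}$, and $F^{\cS}\mf{M}$ decreases as $\cS$ grows. Special cases of this construction appear in \cite{Hill,HY}.

\begin{lemma}\label{lem:F}
For every $\mf{M}$ we have
\begin{equation}\label{eq:rec}
F^{\cS}\mf{M}(K)=\begin{cases}\sum_{J<K}\tr_J^K F^{\cS}\mf{M}(J) & K\in\cS,\\[2pt] \bigcap_{J<K}(\res^K_J)^{-1}F^{\cS}\mf{M}(J)& K\notin\cS.\end{cases}
\end{equation}
Let $c(q,K)$ be the number of $p$-groups $J\in\cS$ with $C_q\leq J\leq K$. Then
\[F^{\cS}\mf{B}(q)(K)=p^{c(q,K)}\mf{B}(q)(K),\qquad
F^{\cS}\mf{\Z}(K)=\begin{cases}0& C_1\in\cS,\\ \prod_{p\mid N}p^{c(p,K)}\,\Z& C_1\notin\cS.\end{cases}\]
\end{lemma}

\begin{proof}
Use \eqref{eq:rec} as a recursive definition. By induction and the double coset formula, the sum in \eqref{eq:rec} is contained in the intersection, so the recursion defines a subfunctor. It has the required property, and by induction it contains every subfunctor with that property. This proves \eqref{eq:rec}, and the two formulas follow for primary $K$ by induction on $|K|$.

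In $\mf{\Z}$ and $\mf{B}(q)$, the composite $\tr^K_J\res^K_J$ is multiplication by $[K:J]$. Hence an element at level $K$ lies in a given subfunctor exactly when its restrictions to the Sylow subgroups of $K$ do. This gives the formulas for all $K$.
\end{proof}

\begin{definition}\label{def:complex}
Let $h$ be a function from subgroups to even integers. Put
\[\cA_h=\mf{A}_1e_1\oplus\bigoplus_{q\in\cQ}\mf{A}_qe_q,\qquad \cB=\bigoplus_{q\in\cQ}\mf{B}(q)b_q,\]
where
\[\mf{A}_1=\begin{cases}0&h(1)>0,\\ \mf{\Z}&h(1)=0,\\ \bigoplus_{p\mid N}\mf{B}(p)&h(1)<0,\end{cases}\qquad
\mf{A}_q=\begin{cases}\mf{B}(q)&h(q)\geq0,\\ \mf{B}(pq)&h(q)<0.\end{cases}\]
Each $\mf{A}_d$ and $\mf{B}(q)$ is a quotient of $\mf{\Z}$, and $e_d$ and $b_q$ denote the images of $1$. Define $\partial\colon\cA_h\to\cB$ by $\partial e_1=\sum_{p\mid N}b_p$ when $h(1)\leq 0$, and by
\[\partial e_q=\begin{cases}p^{h(q)/2}\,b_{pq}-b_q&h(q)\geq0,\\ b_{pq}-p^{-h(q)/2}\,b_q&h(q)<0,\end{cases}\]
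with $b_{pq}=0$ if $pq\nmid N$.
\end{definition}

Since $F^{\cS}$ preserves direct sums, Lemma \ref{lem:F} describes $F^{\cS}\cA_h$ and $F^{\cS}\cB$ completely. Two features of this complex will be essential: \emph{the restrictions of $\cA_h$ are surjective, and the transfers of $\cB$ between primary subgroups are injective.}

\section{Slice Tower Objects}

Write $R=H\mf{\Z}$. For a map $\mf{M}\to\mf{N}$ of Mackey functors, write $H[\mf{M}\to\mf{N}]$ for the fiber of $H\mf{M}\to H\mf{N}$. The symbols $\tau_{\geq r}$, $\tau_{\leq r}$, and $\tau_{[r,s]}$ denote Postnikov truncations.

Fix a faithful complex character $\xi$ of $G$. For $d\mid N$, let $\lambda(d)$ be the real representation underlying $\xi^d$; its kernel is $C_d$. An element of $RO(G)$ is \emph{complex} if it underlies a virtual complex representation. The \emph{dimension function} of $V$ is $K\mapsto\dim V^K$. Since $\dim\lambda(d)^K$ is $2$ for $K\leq C_d$ and $0$ otherwise, every even-valued function is the dimension function of an integer combination of the $\lambda(d)$.

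Let $\mathcal{P}_K$ be the family of proper subgroups of $K$. For a $G$-spectrum $X$, put
\[\Phi^KX=(\EP_K\wedge X)^K,\qquad \Psi^KX=F(\EP_K,X)^K.\]
For an integer-valued function $g$ on subgroups, write
\begin{align*}
X\geq g&\quad\text{if $\pi_r\Phi^KX=0$ for all $K$ and all $r<g(K)$},\\
X<g&\quad\text{if $\pi_r\Psi^KX=0$ for all $K$ and all $r\geq g(K)$}.
\end{align*}
The next lemma is a form of known results \cite{HY,Wilson}. All statements in this section are proved in Section 5.

\begin{lemma}\label{lem:t}
These two classes form a $t$-structure. In particular, each $X$ lies in an essentially unique cofiber sequence $P_{\geq g}X\to X\to P_{<g}X$ with $P_{\geq g}X\geq g$ and $P_{<g}X<g$. For constant $g$ this is the Postnikov decomposition, and for $g(K)=\lceil n/|K|\rceil$ it is $P_nX\to X\to P^{n-1}X$. If $V$ has dimension function $v$, then
\[P_{\geq g}(S^V\wedge X)\simeq S^V\wedge P_{\geq g-v}X.\]
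\end{lemma}

\subsection{Slices}

\begin{proposition}\label{prop:complex}
Let $W$ be complex with dimension function $h$, and let $Z=S^{-W}\wedge R$. Then $\tau_{[-1,0]}Z\simeq H[\partial\colon\cA_h\to\cB]$.
\end{proposition}

For a function $g$ with values in $\{-1,0,1\}$, define a subcomplex $\cA_h^g\to\cB^g$ by
\[\cB^g=F^{\{K\,:\,g(K)\geq0\}}\cB,\qquad \cA_h^g=F^{\{K\,:\,g(K)=1\}}\cA_h\ \cap\ \partial^{-1}\cB^g.\]

\begin{theorem}\label{thm:layers}
With this notation, $P_{\geq g}Z$ is the pullback of
\[\tau_{\geq-1}Z\longrightarrow H[\cA_h\to\cB]\longleftarrow H[\cA_h^g\to\cB^g].\]
If $g\leq g'$ both take values in $\{-1,0,1\}$, the cofiber of $P_{\geq g'}Z\to P_{\geq g}Z$ is
\[H[\cA_h^g/\cA_h^{g'}\to\cB^g/\cB^{g'}].\]
\end{theorem}

For functions taking only two consecutive values, there is a statement that applies to any spectrum. Let $1_{\cS}$ denote the indicator function of $\cS$.

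\begin{proposition}\label{prop:two}
Let $X$ be a $G$-spectrum and $\mf{M}=\mf{\pi}_0X$. If $\cS\subseteq\cS'$, the cofiber of $P_{\geq1_{\cS'}}X\to P_{\geq1_{\cS}}X$ is $H(F^{\cS}\mf{M}/F^{\cS'}\mf{M})$.
\end{proposition}

\subsection{Fiber Sequences}

We next say when the sequence $P_{\geq g}R\to R\to P_{<g}R$ contains a second representation suspension of $R$. The underlying spectrum of $P_{<g}R$ is contractible when $g(1)\leq0$, and that of $P_{\geq g}R$ is contractible when $g(1)\geq1$, so in each case there is only one candidate.

\begin{definition}\label{def:adm}
Given integers $y_1,\dots,y_k$, put $s_1=0$ and define recursively
\[w_j=\begin{cases}\max(0,\ev{y_j})&s_j=0,\\ \ev{y_j}&s_j\neq0,\end{cases}\qquad s_{j+1}=s_j+\tfrac12w_j.\]
The sequence is \emph{admissible} if $y_j\geq-2$ whenever $s_j\neq0$. In that case all $w_j\geq-2$ and all $s_j\geq0$.

A function $y$ on subgroups is \emph{admissible} if, for each prime $p\mid N$, the sequence $y_j=y(p^j)$, $1\leq j\leq\nu_p(N)$, is admissible. We then let $U(y)$ be any complex virtual representation of dimension $0$ with $\dim U(y)^{C_{p^j}}=w_j$ for all $p$ and $j$.
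\end{definition}

A sequence can fail to be admissible only if $y_i>0$ and $y_j\leq-3$ for some $i<j$. A nondecreasing sequence is admissible, with $w_j=\max(0,\ev{y_j})$.

\begin{theorem}\label{thm:spheres}
Let $g$ be an integer-valued function on subgroups.
\begin{enumerate}
\item[(a)] If $g(1)\leq0$, then $P_{\geq g}R$ is an $RO(G)$-graded suspension of $R$ if and only if $g$ is admissible. In that case $P_{\geq g}R\simeq S^{U(g)}\wedge R$.
\item[(b)] If $g(1)\geq1$, then $P_{<g}R$ is an $RO(G)$-graded suspension of $R$ if and only if $-2-g$ is admissible. In that case $P_{<g}R\simeq S^{-U(-2-g)}\wedge R$.
\end{enumerate}
\end{theorem}

\section{Main Result and Discussion}

Given $V\in RO(G)$ and $n\in\Z$, define
\[x(K)=\frac{n}{|K|}-\dim V^K,\qquad h(K)=\ev{x(K)},\]
and choose a complex $W$ with dimension function $h$. Define sets of subgroups
\[\cS=\{x>h-1\},\qquad \cS'=\{x\geq h-1\},\qquad \cT=\{x=h\},\]
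and Mackey functors
\[\mf{M}=\frac{\partial^{-1}F^{\cS}\cB}{F^{\cT}\cA_h\cap\partial^{-1}F^{\cS'}\cB},\qquad \mf{N}=\frac{F^{\cS}\cB}{F^{\cS'}\cB}.\]
The map $\partial$ of Definition \ref{def:complex} induces a map $\mf{M}\to\mf{N}$.

\begin{maintheorem}
Let $G$ be a finite cyclic group, $V\in RO(G)$, $n\in\Z$, and $X=S^V\wedge H\mf{\Z}$.
\begin{enumerate}
\item The $n$-slice of $X$ is
\[P^n_nX\simeq S^{V+W}\wedge H[\mf{M}\to\mf{N}].\]
\item If $|G|$ or $n$ is odd, then
\[P^n_nX\simeq\begin{cases}S^{V+W}\wedge H\mf{M}& n-\dim V\text{ even},\\ S^{V+W-1}\wedge H(\mf{N}/\partial\mf{M})& n-\dim V\text{ odd}.\end{cases}\]
\item For $n\geq\dim V$, the section $P^nX$ is an $RO(G)$-graded suspension of $H\mf{\Z}$ if and only if $y=-3-\lfloor x\rfloor$ is admissible. Then $P^nX\simeq S^{V-U(y)}\wedge H\mf{\Z}$.
\item For $n\leq\dim V$, the cover $P_nX$ is an $RO(G)$-graded suspension of $H\mf{\Z}$ if and only if $y=\lceil x\rceil$ is admissible. Then $P_nX\simeq S^{V+U(y)}\wedge H\mf{\Z}$.
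\end{enumerate}
\end{maintheorem}

\begin{proof}
We have $\lceil(n+1)/|K|\rceil=\lfloor n/|K|\rfloor+1$. So Lemma \ref{lem:t} gives
\[P_nX\simeq S^V\wedge P_{\geq\lceil x\rceil}R,\qquad P_{n+1}X\simeq S^V\wedge P_{\geq\lfloor x\rfloor+1}R.\]
Parts (3) and (4) now follow from Theorem \ref{thm:spheres}.

Put $g=\lceil x\rceil-h$, $g'=\lfloor x\rfloor+1-h$, and $Z=S^{-W}\wedge R$. The map $P_{n+1}X\to P_nX$ is the suspension by $V+W$ of $P_{\geq g'}Z\to P_{\geq g}Z$. Since $h-2<x\leq h$, we have $-1\leq g\leq g'\leq1$, and
\[\{g\geq0\}=\cS,\qquad\{g=1\}=\emptyset,\qquad\{g'\geq0\}=\cS',\qquad\{g'=1\}=\cT.\]
Theorem \ref{thm:layers} gives (1).

Suppose $|G|$ or $n$ is odd. If $x(K)$ is an integer, then $|K|$ divides $n$ and so is odd. Hence $x(K)\equiv n-\dim V\pmod2$. If this parity is even, then $\cS=\cS'$ and $\mf{N}=0$. If it is odd, then $\cT=\emptyset$ and $\mf{M}\to\mf{N}$ is injective. This proves (2).
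\end{proof}

When the admissibility condition fails, the covers are still described by the pullback in Theorem \ref{thm:layers}. Part (2) has the following counterpart for arbitrary spectra.

\begin{theorem}\label{thm:all}
Suppose $|G|$ or $n$ is odd. Let $u(K)$ be the unique integer congruent to $n$ modulo $2$ with $|u(K)-n/|K||<1$, and choose $U\in RO(G)$ with dimension function $u$. Put
\[\cS=\{K:u(K)<n/|K|\},\qquad \cS'=\{K:u(K)\leq n/|K|\}.\]
Then for every $G$-spectrum $X$,
\[P^n_nX\simeq S^U\wedge H\big(F^{\cS}\mf{\pi}_UX\big/F^{\cS'}\mf{\pi}_UX\big).\]
\end{theorem}

\begin{proof}
If $n/|K|$ is an integer, it is congruent to $n$ modulo $2$. So $u$ is well defined, and $U$ exists because $u-n$ is even-valued. We have $\lceil n/|K|\rceil=u(K)+1_{\cS}(K)$ and $\lceil(n+1)/|K|\rceil=u(K)+1_{\cS'}(K)$. Apply Lemma \ref{lem:t} and Proposition \ref{prop:two} to $S^{-U}\wedge X$.
\end{proof}

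Some parity hypothesis is needed here, since Wilson \cite{Wilson} found $C_4$-slices that are not suspensions of Eilenberg--MacLane spectra. For groups of odd order we can also list the nontrivial slices of $S^V\wedge H\mf{\Z}$.

\begin{corollary}\label{cor:nonzero}
Let $|G|$ be odd. The $n$-slice of $S^V\wedge H\mf{\Z}$ is nontrivial if and only if $n=\dim V$, or there are primary subgroups $J<K$, with $|K|$ dividing $n$, such that one of the following holds:
\begin{itemize}
\item $n-\dim V$ is odd, $x(J)\geq1$, and $x(K)\leq-3$;
\item $n-\dim V$ is even, $x(K)\geq0$, and either $x(J)\leq-4$, or $J=C_1$ and $x(J)<0$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose the slice $Y$ is nontrivial, and let $K$ be a minimal subgroup to which it restricts nontrivially. Then $\Phi^KY\simeq\Psi^KY$ is nontrivial. By Lemma \ref{lem:PhiPsi} below, $K$ is primary. Its homotopy lies in degrees $r$ with $\lceil n/|K|\rceil\leq r\leq\lfloor n/|K|\rfloor$, so $|K|$ divides $n$.

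Now let $K=C_{p^m}$ be any primary subgroup of order dividing $n$. On the subgroups of $K$, we have $x=h-1$ in the odd case and $x=h$ in the even case. The Mackey functor in part (2) therefore has value $\coker\partial$ at $K$ in the odd case and $\ker\partial$ in the even case. It remains to decide when these groups vanish. Write $h_i=h(p^i)$ and $b_{(i)}=b_{p^i}$, so that $b_{(m+1)}=0$ at level $K$.

Consider the cokernel modulo $p$. The relation from $e_1$ kills $b_{(1)}$ if $h_0\leq0$. For $1\leq i\leq m$, the relation from $e_{p^i}$ kills $b_{(i)}$ if $h_i>0$, identifies $b_{(i)}$ with $b_{(i+1)}$ if $h_i=0$, and kills $b_{(i+1)}$ if $h_i<0$. Something survives exactly when $h_i>0>h_j$ for some $0\leq i<j\leq m$.

If $h_0=0$, that is, if $n=\dim V$, the kernel is nonzero at $C_1$. Otherwise $\cA_h(K)$ is a finite $p$-group, and we test $\partial$ on elements of order $p$. Put $\beta_i=p^{m-i}b_{(i)}$. The natural generator of the $p$-torsion of $\mf{A}_{p^i}(K)$, when this group is nonzero, maps to
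\[\beta_1\ \ (i=0),\qquad -\beta_i\ \ (h_i\geq0),\qquad \beta_{i+1}-\beta_i\ \ (h_i=-2),\qquad\beta_{i+1}\ \ (h_i\leq-4),\]
where $i\geq1$ in the last three cases. These images are linearly dependent exactly when there are $i<j\leq m$ such that $h_j\geq0$, all intermediate values are $-2$, and either $h_i\leq-4$, or $i=0$ and $h_0<0$. The condition on intermediate values can be dropped, by passing to a closest such pair.
\end{proof}

Parts (3) and (4) extend the description of the sections in \cite{Yarnall} to all cyclic groups, including those of even order, and to negative suspensions.

\begin{corollary}\label{cor:integers}
Let $G$ be any finite cyclic group and $m\in\Z$. For $0\leq m\leq n$ we have $P^n(S^m\wedge R)\simeq S^{V'}\wedge R$, and for $n\leq m\leq0$ we have $P_n(S^m\wedge R)\simeq S^{V'}\wedge R$. Here $V'-m$ is complex of dimension $0$, and for $q\in\cQ$ the dimension of $(V')^{C_q}$ is, respectively,
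\[\min\big(m,\ m-\ev{m-3-\lfloor n/q\rfloor}\big)\qquad\text{and}\qquad\max\big(m,\ m+\ev{\lceil n/q\rceil-m}\big).\]
\end{corollary}

\begin{proof}
In both cases the sequences $y(p^j)$ are nondecreasing.
\end{proof}

Admissibility also holds for the covers of $S^{m\lambda(1)}\wedge R$ studied in \cite{HHRRO}, because the numbers $\lceil n/p^j\rceil$ are all positive or all nonpositive. It holds for every $V$ when $|G|$ is square-free, because the sequences then have length one; compare \cite{Ghosh}.

In the examples, a function on the subgroups of $C_{p^2}$ is listed by its values at $C_1,C_p,C_{p^2}$.

\begin{example}
Let $G=C_9$ and $V=8$. By Corollary \ref{cor:nonzero}, the nontrivial slices occur for $n=8,9,15,27,45$. By Corollary \ref{cor:integers}, the corresponding sections have dimension functions
\[(8,4,2),\quad(8,6,4),\quad(8,8,4),\quad(8,8,6),\quad(8,8,8).\]
For $n=9$ we have $h=(2,-4,-6)$ and $\coker\partial=\mf{B}(3)$, so the slice is $S^{\rho_G}\wedge H\mf{B}(3)$. After one desuspension, this agrees with the tower of $S^7\wedge H\mf{\Z}$ in \cite{Yarnall}.
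\end{example}

\begin{example}
Let $G=C_9$ and $V=3\lambda(3)$, with dimension function $(6,6,0)$. The nontrivial slices occur for $n=9,6,0$, where $h$ is $(4,-2,2)$, $(0,-4,2)$, and $(-6,-6,0)$. The Main Theorem gives
\[P^9_9\simeq S^{\rho_G}\wedge H\big(\mf{B}(3)/3\big),\qquad
P^6_6\simeq S^{2+2\lambda(1)}\wedge H\ker\big(\mf{\Z}\to\mf{B}(3)/3\big),\qquad
P^0_0\simeq H\mf{B}(9).\]
For $n=6$, the sequence in part (3) is $(y_1,y_2)=(1,-3)$, which is not admissible. So the section $P^6$ is not a representation suspension of $H\mf{\Z}$.
\end{example}

\begin{example}
Let $G=C_{p^2}$ for any prime $p$, let $V=2\lambda(p)-2\lambda(1)$, and let $n=0=\dim V$. Then $h=(0,-4,0)$, and the slice is
\[H\ker\partial\simeq H\ker\big(\mf{\Z}\to\mf{B}(p)\big)\vee H\mf{B}(p^2).\]
This spectrum is decomposable. So, unlike in \cite{Yarnall} and \cite{Ghosh}, the slice in dimension $\dim V$ need not be a representation suspension of $H\mf{\Z}$.
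\end{example}

\section{Verification of Slices}

\subsection{Preliminaries}

\begin{proof}[Proof of Lemma \ref{lem:t}]
Let $\mathcal{C}$ be the class generated under colimits and extensions by the spectra $G_+\wedge_K\Sigma^r\EP_K$ with $r\geq g(K)$. By \cite[Proposition 1.4.4.11]{Lurie}, it is the connective part of a $t$-structure. By adjunction, its right orthogonal consists of the spectra $X<g$.

Every generator is $\geq g$, and hence so is every object of $\mathcal{C}$. Conversely, let $X\geq g$. The spectrum $E\mathcal{P}_{G+}\wedge X$ is built from the spectra $G_+\wedge_KX$ with $K$ proper, and these lie in $\mathcal{C}$ by induction on $|G|$. The spectrum $\EP_G\wedge X\simeq\EP_G\wedge\Phi^GX$ is built from the generators with $K=G$. So $X\in\mathcal{C}$.

By \cite[Theorem A]{HY}, $X\in\tau_n$ if and only if each $\Phi^KX$ is $\lceil n/|K|\rceil$-connective. This identifies the slice tower. Since $\tau_0$ consists of the connective spectra, it also identifies the case of constant $g$. The last statement holds because smashing with $S^V$ shifts both $\Phi^K$ and $\Psi^K$ by $v(K)$.
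\end{proof}

\begin{lemma}\label{lem:PhiPsi}
If $K$ is not primary, then $\Phi^K$ and $\Psi^K$ vanish on $R$-modules. Let $K$ be a nontrivial $p$-group with maximal subgroup $J$, and let $\mf{M}$ be a $\mf{\Z}$-module with trivial Weyl actions. Then $\pi_*\Phi^KH\mf{M}$ and $\pi_{-*}\Psi^KH\mf{M}$ are computed by the complexes
\begin{gather*}
\mf{M}(K)\xleftarrow{\tr}\mf{M}(J)\xleftarrow{0}\mf{M}(J)\xleftarrow{p}\mf{M}(J)\xleftarrow{0}\cdots,\\
\mf{M}(K)\xrightarrow{\res}\mf{M}(J)\xrightarrow{0}\mf{M}(J)\xrightarrow{p}\mf{M}(J)\xrightarrow{0}\cdots,
\end{gather*}
with $\mf{M}(K)$ in degree $0$. The same holds for $K=C_1$ if $\mf{M}(J)$ is read as $0$.
\end{lemma}

\begin{proof}
The ring $\pi_0\Phi^KR$ is $\Z$ modulo the indices of the proper subgroups of $K$, and this is zero if $K$ is not primary. Then $\EP_K\wedge R$ is contractible, which gives the first claim. For the second, use the standard cell structure on $\EP_K=S^{\infty\mu}$, where $\mu$ is a complex character of $K$ with kernel $J$.
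\end{proof}

Let $\mu$ be a complex character with kernel $C_d$. It has an Euler class $a_\mu\in\pi_{-\mu}R$ and an orientation class $u_\mu\in\pi_{2-\mu}R$. The cell structure on $S^\mu$ gives a cofiber sequence of $R$-modules
\begin{equation}\label{eq:basic}
\Sigma^2R\xrightarrow{u_\mu}S^\mu\wedge R\longrightarrow H\mf{C}_d,\qquad\mf{C}_d(K)=\Z/[K:K\cap C_d].
\end{equation}
Here $\mf{C}_d$ is a quotient of $\mf{\Z}$, generated by $a_\mu$. Note that $(\mf{C}_{q/p})_{(p)}=\mf{B}(q)$ and $\mf{C}_1=\bigoplus_p\mf{B}(p)$. We write $a_d$ and $u_d$ when $\mu=\lambda(d)$. We will use three facts.

\begin{enumerate}
\item[(i)] The class $a_d$ acts invertibly on any $R$-module whose restriction to $C_d$ is contractible. This applies to $H\mf{C}_{d'}$ and $R[a_{d'}^{-1}]$ when $d\mid d'$. It also applies to the fiber of $M\to M[u_d^{-1}]$, so that every $R$-module $M$ is a pullback
\begin{equation}\label{eq:square}
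M\simeq M[u_d^{-1}]\times_{M[u_d^{-1},a_d^{-1}]}M[a_d^{-1}].
\end{equation}
\item[(ii)] If $\ker\mu=C_{d'}$ and $d\mid d'$, then $u_\mu$ is invertible in $R[u_d^{-1}]$. Indeed, $u_d$ acts on the cofiber of $u_\mu$ by a map $\Sigma^2H\mf{C}_{d'}\to S^{\lambda(d)}\wedge H\mf{C}_{d'}\simeq H\mf{C}_{d'}$, and any such map is null.
\item[(iii)] For $q\in\cQ$ we have $a_qu_{q/p}=p\,a_{q/p}u_q$. This is the gold relation of \cite{HHRC4}. It holds because the $p$th power map $S^{\lambda(q/p)}\to S^{\lambda(q)}$ carries $a_{q/p}$ to $a_q$ and $u_{q/p}$ to $pu_q$.
\end{enumerate}

Put $E_1=R[u_1^{-1}]$, and for $q\in\cQ$ put
\[T_q=R_{(p)}[a_{q/p}^{-1}],\qquad E_q=T_q[u_q^{-1}],\qquad D_q=T_q[u_{q/p}^{-1}].\]
By (i) and (ii), there are localization maps $E_1\to D_p$, $E_q\to D_q$, and, when $pq\mid N$, $E_q\to D_{pq}$. Let $E=E_1\vee\bigvee_qE_q$ and $D=\bigvee_qD_q$. Let $\delta\colon E\to D$ be the sum of these maps, with a minus sign on each $E_q\to D_q$.

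\begin{lemma}\label{lem:resolution}
There is a fiber sequence $R\to E\xrightarrow{\delta}D$. If $W$ is complex with dimension function $h$, then $S^{-W}\wedge E$ and $S^{-W}\wedge D$ have homotopy only in even degrees, and $\mf{\pi}_W\delta$ is isomorphic, summand by summand, to $\partial\colon\cA_h\to\cB$.
\end{lemma}

\begin{proof}
\emph{The fiber sequence.} Since $Na_1=0$, we have $R[a_1^{-1}]\simeq\prod_{p\mid N}T_p$. So \eqref{eq:square} expresses $R$ as the pullback of $E_1\to\prod D_p\leftarrow\prod T_p$. It also gives $T_q\simeq E_q\times_{D_{pq}}T_{pq}$ when $pq\mid N$. When $pq\nmid N$, the class $u_q$ is a $p$-local equivalence by \eqref{eq:basic}, so $T_q\simeq E_q$. Each map $T_q\to D_q$ factors through $E_q$. Substituting these pullbacks into one another shows that $R$ is the fiber of $\delta$.

\emph{Integer degrees.} Put $t_q=u_{q/p}/a_{q/p}$ and $z_d=a_d/u_d$, of degrees $2$ and $-2$. The spectrum $T_q$ is connective. By \eqref{eq:basic} and (i), the cofiber of $t_q$ on $T_q$ is $H\mf{B}(q)$. Hence
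\[\mf{\pi}_*T_q=\mf{B}(q)[t_q],\qquad\mf{\pi}_*D_q=\mf{B}(q)[t_q^{\pm1}].\]
The spectrum $E_q$ is the colimit of the spectra $S^{m(\lambda(q)-2)}\wedge T_q$. The map from stage $m-1$ to stage $m$ has cofiber $\Sigma^{-2m}H\mf{B}(pq)$, whose homotopy is generated by $z_q^m$. The same argument applies to $E_1$. So the nonzero homotopy Mackey functors are among
\begin{align*}
\mf{\pi}_{2r}E_q&=\mf{B}(q)\,t_q^r\quad(r\geq0),&\mf{\pi}_{-2r}E_q&=\mf{B}(pq)\,z_q^r\quad(r>0),\\
\mf{\pi}_0E_1&=\mf{\Z},&\mf{\pi}_{-2r}E_1&=\mf{C}_1\,z_1^r\quad(r>0).
\end{align*}
By (iii), $t_qz_q=p$ in $E_q$. Therefore
\begin{equation}\label{eq:tz}
z_q=p\,t_q^{-1}\ \text{ in }D_q,\qquad z_q=t_{pq}^{-1}\ \text{ and }\ t_q=p\,t_{pq}\ \text{ in }D_{pq},
\end{equation}
and $z_1=t_p^{-1}$ in $D_p$.

\emph{Degree $W$.} By (ii), every $u_\mu$ is invertible in $E_1$. So $S^{-W}\wedge E_1\simeq\Sigma^{-h(1)}E_1$, and $\mf{\pi}_WE_1\cong\mf{A}_1$. Choose a generator $e_1$.

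Fix $p$ and let $k=\nu_p(N)$. If $\ker\mu$ contains $C_{p^k}$, then $u_\mu$ is a $p$-local equivalence. Otherwise $\mu=\xi^{mp^j}$ with $j<k$ and $m>0$ prime to $p$. In that case the $m$th power map $S^{\lambda(p^j)}\to S^\mu$ becomes an equivalence after smashing with $R_{(p)}$. To see this, note that $\Phi^KR_{(p)}$ is contractible unless $K$ is a $p$-group, and that for a $p$-group $K$ the map has degree $1$ or $m$ on $K$-fixed points. For $R_{(p)}$-modules we may thus assume
\[W=2c-\sum_{j<k}n_j\lambda(p^j),\qquad h_i:=h(p^i)=2c-2\sum_{j\geq i}n_j.\]
By (i) and (ii), the class
\[\epsilon_i=\prod_{j<i}a_{p^j}^{n_j}\prod_{i\leq j<k}u_{p^j}^{n_j}\]
is a unit of degree $W-h_i$ in $E_{p^i}$, and hence in the adjacent spectra $D_{p^i}$ and $D_{p^{i+1}}$ when these are defined. This proves evenness.

Let $q=p^i$ with $i\geq1$. Then $\mf{\pi}_WD_q\cong\mf{B}(q)$ is generated by
\[b_q=\epsilon_i\,t_q^{h_i/2}=\epsilon_{i-1}\,t_q^{h_{i-1}/2}.\]
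Likewise $\mf{\pi}_WE_q\cong\mf{A}_q$ is generated by $e_q=\epsilon_it_q^{h_i/2}$ if $h_i\geq0$, and by $e_q=\epsilon_iz_q^{-h_i/2}$ if $h_i<0$. By \eqref{eq:tz}, $\delta e_q$ is given by the formula for $\partial e_q$. If $h_0\leq0$, then $e_1$ is $p$-locally a unit multiple of $\epsilon_0z_1^{-h_0/2}$, which maps to $b_p$. Multiplying all $e_{p^i}$ and $b_{p^i}$ with $i\geq1$ by this unit, for each $p$, we obtain $\delta e_1=\sum_pb_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
Let $E'=S^{-W}\wedge E$ and $D'=S^{-W}\wedge D$, and let $Z'$ be the fiber of $\tau_{\geq0}E'\to\tau_{\geq0}D'$. It is $(-1)$-connective. By evenness, the cofiber of $Z'\to Z$ is the fiber of $\tau_{\leq-2}E'\to\tau_{\leq-2}D'$. So $Z'=\tau_{\geq-1}Z$. By evenness again, the fiber of $Z'\to H[\cA_h\to\cB]$ is the fiber of $\tau_{\geq2}E'\to\tau_{\geq2}D'$, which is $1$-connective.
\end{proof}

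\subsection{Slice Results}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
Drop the subscript $h$, and put
\[\bar\cA=\cA/\cA^g,\qquad\bar\cB=\cB/\cB^g,\qquad Y=H[\cA^g\to\cB^g],\qquad\bar Y=H[\bar\cA\to\bar\cB].\]
The pullback in the statement is an extension of $Y$ by $\tau_{\geq1}Z$. The cofiber of its map to $Z$ is an extension of $\tau_{\leq-2}Z$ by $\bar Y$. Since $-1\leq g\leq1$, it suffices to prove that $Y\geq g$ and $\bar Y<g$.

All the Mackey functors involved are $\mf{\Z}$-modules with trivial Weyl actions. By Lemma \ref{lem:PhiPsi}, we need only consider a primary subgroup $K$. Let $J$ be its maximal subgroup, with the convention of that lemma if $K=C_1$. Put $\cT=\{g=1\}$. We use \eqref{eq:rec} throughout.

The spectrum $\Phi^KY$ is $(-1)$-connective, so there is nothing to check if $g(K)=-1$. If $g(K)\geq0$, then $\cB^g(K)=\tr\cB^g(J)$. Hence $\pi_0\Phi^KH\cB^g=0$, and so $\pi_{-1}\Phi^KY=0$. If $g(K)=1$, consider the exact sequence
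\[\pi_1\Phi^KH\cB^g\longrightarrow\pi_0\Phi^KY\longrightarrow\pi_0\Phi^KH\cA^g.\]
The left group is the kernel of the transfer of $\cB^g$, which is zero. For the right group, let $\alpha\in\cA^g(K)$. Since $K\in\cT$, we can write $\alpha=\tr\alpha'$ with $\alpha'\in F^{\cT}\cA(J)$. Then $\tr\partial\alpha'=\partial\alpha\in\tr\cB^g(J)$. Injectivity of the transfer of $\cB$ gives $\partial\alpha'\in\cB^g(J)$, so $\alpha'\in\cA^g(J)$. Thus the right group is also zero, and $Y\geq g$.

The spectrum $\Psi^K\bar Y$ has no homotopy in positive degrees, so there is nothing to check if $g(K)=1$. Suppose $g(K)\leq0$. An element of $\pi_0\Psi^K\bar Y$ is represented by some $\alpha\in\cA(K)$ with $\res\alpha\in\cA^g(J)$ and $\partial\alpha\in\cB^g(K)$. Since $K\notin\cT$, the first condition gives $\alpha\in F^{\cT}\cA(K)$. Hence $\alpha\in\cA^g(K)$, and $\pi_0\Psi^K\bar Y=0$. If $g(K)=-1$, consider the exact sequence
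\[\pi_0\Psi^KH\bar\cB\longrightarrow\pi_{-1}\Psi^K\bar Y\longrightarrow\pi_{-1}\Psi^KH\bar\cA.\]
The left group is the kernel of the restriction of $\bar\cB$, which is zero because $\cB^g(K)=\res^{-1}\cB^g(J)$. The right group is the cokernel of the restriction of $\bar\cA$, which is zero because the restrictions of $\cA$ are surjective. Thus $\bar Y<g$.

Finally, if $g\leq g'$, then $\cA^{g'}\subseteq\cA^g$ and $\cB^{g'}\subseteq\cB^g$. These inclusions induce a map $P_{\geq g'}Z\to P_{\geq g}Z$ over $Z$, which must be the canonical one. Its cofiber is as stated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $\mf{L}=\mf{M}/F^{\cS}\mf{M}$, and let $X_{\cS}$ be the fiber of $\tau_{\geq0}X\to H\mf{L}$. It is connective, so $\pi_0\Phi^KX_{\cS}$ is the quotient of $F^{\cS}\mf{M}(K)$ by transfers. This vanishes for $K\in\cS$, so $X_{\cS}\geq1_{\cS}$.

The spectrum $\Psi^KH\mf{L}$ has no homotopy in positive degrees. Its $\pi_0$ is the subgroup of $\mf{L}(K)$ killed by all proper restrictions, and this vanishes for $K\notin\cS$ by \eqref{eq:rec}. So $H\mf{L}<1_{\cS}$. The cofiber of $X_{\cS}\to X$ is an extension of $\tau_{\leq-1}X$ by $H\mf{L}$, and hence $X_{\cS}=P_{\geq1_{\cS}}X$. The cofiber of $X_{\cS'}\to X_{\cS}$ is visibly $H(F^{\cS}\mf{M}/F^{\cS'}\mf{M})$.
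\end{proof}

To prove Theorem \ref{thm:spheres}, we study classes of underlying degree $\pm1$. Let $U$ be complex of dimension $0$, with dimension function $h$. By Lemma \ref{lem:resolution}, $\pi_UR$ is the kernel of $\partial$ at level $G$. Up to sign, the classes of underlying degree $\pm1$ are the elements of this kernel of the form
\[\theta=e_1+\sum_{q\in\cQ}c_qe_q.\]

\begin{lemma}\label{lem:theta}
Let $\theta$ be such a class and let $K=C_{p^j}$ with $j\geq1$. Put $h_i=h(p^i)$ and $s_i=\frac12(h_1+\dots+h_{i-1})$. Suppose $h_i\geq-2$ and $s_{i+1}\geq0$ for $1\leq i<j$. Then $\Phi^K\theta\neq0$ if and only if $s_j=0$.
\end{lemma}

\begin{proof}
We claim that the image of $\theta$ in $D_{p^i}$ is $p^{s_i}b_{p^i}$ for $1\leq i\leq j$. This is clear for $i=1$. Assume it for some $i<j$, and let $q=p^i$. The map $\mf{A}_q\to\mf{B}(q)$ induced by $E_q\to D_q$ is injective, because $h_i\geq-2$. It sends both $c_qe_q$ and $p^{\min(s_i,s_{i+1})}e_q$ to $p^{s_i}b_q$. So these two elements agree, and their image in $D_{pq}$ is $p^{s_{i+1}}b_{pq}$. This proves the claim.

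The restriction of $T_{p^j}$ to $K$ is $\EP_K\wedge R$. On $K$-fixed points, $T_{p^j}\to D_{p^j}$ induces the inclusion $\F_p[t]\subset\F_p[t^{\pm1}]$. So $\Phi^K\theta\neq0$ exactly when $p^{s_j}\neq0$ in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $y=g$ in case (a) and $y=-2-g$ in case (b). A class $\theta$ as above gives $R$-linear maps $S^U\wedge R\to R$ and $R\to S^{-U}\wedge R$. Call $\theta$ \emph{good} if the first map is $P_{\geq g}R\to R$ in case (a), or if the second map is $R\to P_{<g}R$ in case (b).

\emph{Step 1: reduction to good classes.} Suppose that in case (a) the truncation is a map $f\colon S^U\wedge R\to R$ for some $U\in RO(G)$. It is an underlying equivalence, so $U$ is orientable of dimension $0$. Since $G$ is cyclic, $U$ is complex. Let $\theta$ be the composite of $f$ with the unit. The $R$-linear map defined by $\theta$ has source $\geq g$, so it factors through $f$ by a self-map of $S^U\wedge R$. This self-map is an underlying equivalence, and hence an equivalence because $[R,R]=\Z$. So $\theta$ is good. Case (b) is the same, with the factorization on the other side. It remains to decide when a good class exists.

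\emph{Step 2: a local criterion.} We claim that $\theta$ is good if and only if, at each nontrivial primary $K$, one of the following holds:
\begin{equation}\label{eq:local}
\begin{aligned}
&\Phi^K\theta\neq0\ \text{ and }\ h(K)=\max(0,\ev{y(K)});\\
&\Phi^K\theta=0,\quad y(K)\geq-2,\ \text{ and }\ h(K)=\ev{y(K)}.
\end{aligned}
\end{equation}
The conditions for goodness at the trivial subgroup are automatic. So are those at subgroups that are not primary, by Lemma \ref{lem:PhiPsi}. Fix a nontrivial $p$-group $K$, and abbreviate $h(K)$, $g(K)$, $y(K)$ to $h$, $g$, $y$.

We have $\pi_*\Phi^KR=\F_p[t]$ with $|t|=2$. By Lemma \ref{lem:PhiPsi}, $\pi_*\Psi^KR$ is $\F_p$ in degrees $-3,-5,\dots$ and zero elsewhere. The $K$-spectrum $F(\EP_K,R)$ is a module over $\EP_K\wedge R$, so $\theta$ acts on $\Psi^KR$ through $\Phi^K\theta$. By \eqref{eq:basic}, the cofiber of $t$ on $\Psi^KR$ is $H\F_p$, so $t$ acts surjectively on $\pi_*\Psi^KR$. If $\Phi^K\theta\neq0$, then $h\geq0$ and $\Phi^K\theta$ is a unit multiple of $t^{h/2}$.

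In case (a), the condition $S^U\wedge R\geq g$ at $K$ reads $h\geq y$. The condition that the cofiber be $<g$ says that
\[\pi_r\Sigma^h\Psi^KR\longrightarrow\pi_r\Psi^KR\]
is surjective for $r\geq y$ and injective for $r\geq y-1$. If $\Phi^K\theta\neq0$, this map is surjective, with kernel in the odd degrees from $-1$ to $h-3$. The condition is then that $h=0$ or $h\leq y+1$. If $\Phi^K\theta=0$, the condition is that $y\geq-2$ and $h\leq y+1$. Together with $h\geq y$, these are the conditions \eqref{eq:local}.

In case (b), the condition $S^{-U}\wedge R<g$ at $K$ reads $-h-3<g$, that is, $h\geq y$. The condition that the fiber be $\geq g$ says that
\[\pi_r\Phi^KR\longrightarrow\pi_r\Sigma^{-h}\Phi^KR\]
is injective for $r<g$ and surjective for $r\leq g$. If $\Phi^K\theta\neq0$, this map is injective, with cokernel in the even degrees from $-h$ to $-2$. The condition is then that $h=0$ or $-h>g$. If $\Phi^K\theta=0$, the condition is that $g\leq0$ and $-h>g$. Now $-h>g$ means $h\leq y+1$, and $g\leq0$ means $y\geq-2$. So we again obtain \eqref{eq:local}.

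\emph{Step 3: admissibility.} Suppose $y$ is admissible. Take $U=U(y)$ and
\[\theta=e_1+\sum_{p^j\in\cQ}p^{\min(s_j,s_{j+1})}e_{p^j},\]
where for each $p$ the $s_j$ are those of Definition \ref{def:adm}. The coefficient of $b_{p^j}$ in $\partial\theta$ is $p^{s_j}-p^{s_j}=0$, so $\theta\in\pi_UR$. By Lemma \ref{lem:theta}, $\theta$ satisfies \eqref{eq:local}, and so it is good.

Conversely, let $\theta$ be good and fix $p$. Suppose that for all $1\leq i<j$ we have $h(p^i)=w_i$, and $y_i\geq-2$ if $s_i\neq0$. Then Lemma \ref{lem:theta} applies at $K=C_{p^j}$, and \eqref{eq:local} gives the same two statements for $j$. By induction, $y$ is admissible.
\end{proof}

\end{document}
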